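# Sharp stability in Serrin's problem for quasilinear operators and arbitrary nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u>0$ solve $-\Delta_pu=f(u)$ in a bounded open set $\Omega$. Suppose that on $\partial\Omega$ we have $u=0$ and $|\nabla u|$ is within a small $\varepsilon$ of a positive constant. We prove that either $\partial\Omega$ lies in a spherical shell of width $C\varepsilon$, or $\Omega$ is close to a union of several disjoint balls. The linear rate is optimal. No convexity is assumed, $f$ may change sign, and $C$ depends on no modulus of regularity of $\Omega$, $u$ or $f$. For uniformly $C^{1,\alpha}$ domains we also bound the Fraenkel asymmetry linearly by the $L^1$ norm of the boundary defect.

## 1. Results

### Setting

Let $N\ge2$, $A(\xi)=g(|\xi|)\xi/|\xi|$ and $\Delta_gu=\operatorname{div}A(\nabla u)$. As in Zhang and Zou [ZZ], we assume that $g\in C[0,\infty)$, $g(0)=0$, and that on $(0,\infty)$ the function $g$ is positive, $g'$ is locally Hölder continuous, and
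$$0<\lambda\le kg'(k)/g(k)\le\Lambda .$$
In Theorem A and Corollary B we also assume
$$k\mapsto kg(k)\ \text{ is convex}.\tag{C}$$
The $p$-Laplacian, $g(k)=k^{p-1}$, satisfies all these conditions for every $1<p<\infty$.

Let $\Omega\subset\mathbb R^N$ be a bounded open set with $C^1$ boundary, let $f$ be continuous, and let $u\in C^1(\overline\Omega)$ be a weak solution of
$$-\Delta_gu=f(u),\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
We compare $|\nabla u|$ on $\partial\Omega$ with a constant $\mathbf c>0$. With $D=\operatorname{diam}\Omega$, replace $u$ by $u(Dx)/(\mathbf cD)$ and $g$ by $g(\mathbf c\,\cdot)/g(\mathbf c)$. This leaves the $p$-Laplacian unchanged and gives the normalization, used throughout,
$$\mathbf c=1,\qquad g(1)=1,\qquad \operatorname{diam}\Omega=1,\qquad |f|\le M .$$
In the original variables, $M$ is any bound for $D\sup_{[0,\max u]}|f|/g(\mathbf c)$. Put
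$$\varepsilon_q=\big\||\nabla u|-1\big\|_{L^q(\partial\Omega)},\qquad \varepsilon=\varepsilon_\infty,\qquad 
\delta(\Omega)=\inf\{r_2-r_1: B_{r_1}(z)\subset\Omega\subset B_{r_2}(z)\}.$$

### Best previous results

Rigidity, the case $\varepsilon=0$, is due to Serrin and Weinberger. Quasilinear versions are due to Garofalo–Lewis, Damascelli–Pacella, Brock–Henrot and Cao–Wei–Zhan (see [ZZ] for references). The strongest stability results I know are the following. Apart from [ZZ], the literature is quoted from memory.

* **Quasilinear equations.** [ZZ] proves $|\Omega\triangle B|\le C\varepsilon^{\alpha/(2\alpha+2)}$ for some ball $B$, so the exponent is at most $1/4$. It requires $f\ge0$ and convexity of $\Omega$ and of the low superlevel sets of $u$. The constant depends on $\|u\|_{C^{1,\alpha}(\overline\Omega)}$.
* **The Laplacian with Lipschitz $f$.** On $C^{2,\alpha}$ domains, Aftalion–Busca–Reichel [ABR] bound $\delta(\Omega)$ with a logarithmic rate, and Ciraolo–Magnanini–Vespri [CMV] with a Hölder rate. Both measure one derivative of the defect.
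* **Torsion ($p=2$, $f$ constant).** Brandolini–Nitsch–Salani–Trombetti [BNST] prove closeness to a finite union of balls at a Hölder rate. With constants depending on the regularity of $\Omega$, Feldman [F] proves $|\Omega\triangle B|\le C\varepsilon_2$, and Magnanini–Poggesi [MP] prove $\delta(\Omega)\le C\varepsilon_2^{\tau_N}$, where $\tau_N=1$ only for $N=2$. Gilsbach–Onodera [GO] obtain linear estimates for defects measured in higher Hölder norms.

### New results

**Theorem A.** *Assume (C). There is $C=C(N,g,M)$, and for every $d>0$ there is $\bar\varepsilon=\bar\varepsilon(N,g,M,d)>0$, such that if $\varepsilon\le\bar\varepsilon$ then at least one of the following holds.*

1. $\delta(\Omega)\le C\varepsilon$.
2. *There are at least two, and finitely many, pairwise disjoint balls $B_{R_j}(z_j)$ with $R_j\ge N/M$ such that*
$$\bigcup_jB_{R_j-d}(z_j)\subset\Omega\subset\bigcup_jB_{R_j+d}(z_j).$$

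Disjoint unions of equal balls show that the second alternative is needed. Mild hypotheses exclude it.

**Corollary B.** *Assume (C). If $\Omega$ is connected and*
$$|B_r(x)\setminus\Omega|\ge\kappa r^N\qquad(x\in\partial\Omega,\ 0<r\le1)\tag{1.1}$$
*for some $\kappa>0$, then $\delta(\Omega)\le C(N,g,M,\kappa)\,\varepsilon$. In particular, $\delta(\Omega)\le C(N,g,M)\,\varepsilon$ for every convex $\Omega$. If $M<4N$, this last bound holds with no geometric hypothesis.*

With regularity, much weaker norms of the defect suffice. Call $(\Omega,u)$ *$(\alpha,K)$-regular* if $\|u\|_{C^{1,\alpha}(\overline\Omega)}\le K$ and, in each ball of radius $1/K$ centred on $\partial\Omega$, the set $\Omega$ is the region above a graph of $C^{1,\alpha}$ norm at most $K$. For the $p$-Laplacian, the condition on $u$ follows from the one on $\Omega$ after adjusting $\alpha$ and $K$ [L1].

**Theorem C.** *Let $\Omega$ be connected and let $(\Omega,u)$ be $(\alpha,K)$-regular. Then*
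$$\inf_{B\ \mathrm{ball}}|\Omega\triangle B|\le C\varepsilon_1,\qquad\qquad \delta(\Omega)\le C_q\,\varepsilon_q\quad(N-1<q\le\infty).$$
*The constants depend only on $N,g,M,\alpha,K$, and on $q$ in the second estimate.*

Corollary B and Theorem C improve each of the main results of [ZZ] to exponent $1$. To my knowledge the linear estimates are new already for $-\Delta u=f(u)$, and in this generality even for torsion. There are two limitations: the constants come from a compactness argument and are not explicit, and I prove no rate in alternative 2.

**The exponent $1$ is optimal for every $p$ and $N$.** Before normalization, take $f\equiv N$ and the ellipsoid with semiaxes $1+\tau,1,\dots,1$. At each boundary point it has an inscribed and a circumscribed tangent ball of radius $1+O(\tau)$. In a ball of radius $R$, the solution has $|\nabla u|^{p-1}=R$ on the boundary. Comparison therefore gives $\varepsilon=O(\tau)$, whereas $\delta(\Omega)$ and $\inf_B|\Omega\triangle B|$ are of order $\tau$.

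### Method

Testing the equation with a truncated continuous Steiner symmetrization is an idea of Brock [Br] and Cao–Wei–Zhan, made quantitative in [ZZ]. We prove a *bilinear* version. The square of a reflection defect $\mathcal E$ is bounded by $\varepsilon$ times an integral of midpoints of chords. We then bound this integral by $C(\varepsilon+\mathcal E)$, using Crofton's formula, radial barriers and a level-set inequality of Talenti's type [T]. This gives $\mathcal E^2\le C\varepsilon(\varepsilon+\mathcal E)$, hence the linear rate. Solutions are always compared at equal values of $u$, so no modulus of continuity of $f$ enters the estimates.

## 2. Preliminaries

Extend $u$ by zero. Write $S=\mathbb S^{N-1}$, $P$ for perimeter and $\nu$ for the outer normal. Set
$$G(k)=\int_0^kg,\qquad h(k)=kg(k)-G(k),\qquad F(t)=\int_0^tf,\qquad H=h(|\nabla u|),$$
$$U_t=\{u>t\},\qquad \Sigma_t=\{u=t\},\qquad \Phi(t)=\int_{U_t}f(u).$$
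Note that $h'(k)=kg'(k)>0$. We may assume $\varepsilon\le1/4$. Then all small $\gamma>0$ are regular values of $u$, and
$$\limsup_{\gamma\to0}\ \operatorname{osc}_{\Sigma_\gamma}H\le C\varepsilon.\tag{2.1}$$

Besides standard linear elliptic theory, we use two published tools.

**(T1) Interior estimates** [L2]. If $v\ge0$ and $|\Delta_gv|\le M$ weakly in $B_1$, then $\sup_{B_{1/2}}v\le C(\inf_{B_{1/2}}v+1)$. Moreover, for some $\alpha_0>0$, the norm $\|v\|_{C^{1,\alpha_0}(B_{1/2})}$ is bounded in terms of $N,g,M$ and $\sup v$.

**(T2) Continuous Steiner symmetrization** ([Br]; see also [ZZ, §2.2]). Given a direction $e$, this is a flow of sets $U\mapsto U^\tau$ acting separately on each line parallel to $e$. In a finite union of intervals, each interval keeps its length and its midpoint moves by $\dot m=-m$. Intervals merge when they meet. For functions, $\{v^\tau>t\}=\{v>t\}^\tau$. If $v\ge0$ is Lipschitz and supported in $\overline B_R(0)$, then so is $v^\tau$, the two functions are equimeasurable on each line, and
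$$\|v^\tau-v\|_\infty\le R\operatorname{Lip}(v)\,\tau,\qquad \mathcal G(v^\tau)\le\mathcal G(v):=\int G(|\nabla v|).$$

**Lemma 1.** *The following hold with constants depending only on $N,g,M$.*

(a) $|\nabla u|\le C$.

(b) *For $0\le t_1<t_2$,*
$$\int_{\{t_1<u<t_2\}}|\nabla u|\,g(|\nabla u|)=\int_{t_1}^{t_2}\Phi .$$
*At regular values, $\Phi(t)=\int_{\Sigma_t}g(|\nabla u|)$. Moreover,*
$$P(\Omega)\le\limsup_{\gamma\to0}P(U_\gamma)\le\Phi(0)/g(1-\varepsilon)\le C.$$

(c) *$|\Omega\cap B_r(x)|\ge cr^N$ for $x\in\overline\Omega$ and $r\le1$.*

(d) *The tensor*
$$T=\big(G(|\nabla u|)-F(u)+h(1)\mathbf 1_\Omega\big)I-A(\nabla u)\otimes\nabla u$$
*is divergence free in $\Omega$, and $|\int T:DX|\le C\varepsilon\|X\|_\infty$ for all $X\in C_c^1(\mathbb R^N;\mathbb R^N)$.*

*Proof.* (a) We use the standard argument from one-phase free boundary problems. Let $x\in\Omega$, $d=\operatorname{dist}(x,\partial\Omega)$ and $v(y)=u(x+dy)/d$. Fix $b\ge1$ with $\lambda(b+1)\ge N$, and $a\ge2$ with $g(a)\ge M$. On $\frac12<|y|<1$, the function $\psi=a(|y|^{-b}-1)$ satisfies
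$$\Delta_g\psi\ge\big(\lambda(b+1)-N+1\big)\,g(|\nabla\psi|)/|y|\ge M.$$
If $\inf_{B_{1/2}}v\ge2^ba$, comparison gives $v\ge\psi$. Then $|\nabla u|\ge2$ at a boundary point nearest to $x$, which is false. So (T1) gives $v(0)\le C$. Thus $u\le C\operatorname{dist}(\cdot,\partial\Omega)$ everywhere, and the second part of (T1) gives (a).

(b) Test the equation with $\min\{(u-t_1)_+,t_2-t_1\}$. The other assertions follow from the coarea formula and lower semicontinuity of perimeter.

(c) Let $V(r)=|\Omega\cap B_r(x)|>0$. The divergence theorem and (a) give
$$g(\tfrac34)\,\mathcal H^{N-1}(\partial\Omega\cap B_r(x))\le MV+CV'\quad\text{for a.e. }r.$$
By the isoperimetric inequality, $V^{1-1/N}\le C(V+V')$. For small $r$, absorb the term $CV$ and integrate.

(d) The function $u$ minimizes the convex functional $v\mapsto\int G(|\nabla v|)-f(u(x))v$ under compactly supported perturbations. Differentiating along $v=u(x+\tau X(x))$ and using $f(u)\nabla u=\nabla F(u)$ gives $\operatorname{div}T=0$ in $\Omega$. Next,
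$$T\nabla u=-\Pi\,\nabla u,\qquad\text{where }\ \Pi:=H+F(u)-h(1)\mathbf 1_\Omega .\tag{2.2}$$
Test with $\min\{(u/\gamma-1)_+,1\}X$. The derivative of the cutoff contributes at most
$$\gamma^{-1}\|X\|_\infty\int_{\{\gamma<u<2\gamma\}}|\Pi||\nabla u|.$$
By (b) and the coarea formula, the upper limit of this as $\gamma\to0$ is at most $C\varepsilon\|X\|_\infty$. ∎

## 3. The chord inequality

Fix $e\in S$ and an origin with $\Omega\subset B_2$. Write $x=x'+ye$ with $x'\in e^\perp$. A *chord* of an open set $U$ is a component $(a,b)$ of its intersection with a line parallel to $e$. Define
$$I_e(U)=\int_{e^\perp}\sum_{\text{chords}}\frac{|a+b|}2\,dx'.$$
If $U$ is bounded with $C^1$ boundary, the area formula shows that almost every line meets $\partial U$ transversally, and that
$$\int_{e^\perp}\#\{\text{chords}\}\,dx'=\frac12\int_{\partial U}|\nu\cdot e|.\tag{3.1}$$

Call a pair $(x',t)$ with $t>0$ *regular* if $\partial_eu\neq0$ wherever $u=t$ on the line over $x'$. Regular pairs form an open set. A *regular cylinder* $Q$ is a product of a closed ball in $e^\perp$ and a compact interval that consists of regular pairs.

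Over such a $Q$, the chords of $U_t$ are finite in number and have disjoint closures. Their endpoints are $C^1$ functions of $(x',t)$ with $a_t>0>b_t$. The values of $\nabla u$ at the two endpoints are
$$(e-\nabla_{x'}a)/a_t\qquad\text{and}\qquad(e-\nabla_{x'}b)/b_t.\tag{3.2}$$
These vectors are mirror images across $e^\perp$ exactly when $Da=-Db$, where $D=(\nabla_{x'},\partial_t)$.

For $\xi\in e^\perp$ and $\ell>0$ let $L(\xi,\ell)=\ell\,G(|\xi+e|/\ell)$. The Hessian of $L$ is positive definite. Indeed, its value on $(\dot\xi,\dot\ell)$ is $\ell^{-1}$ times the Hessian of $G(|\cdot|)$ evaluated on $\dot\xi-\dot\ell(\xi+e)/\ell$, and this vector vanishes only if $(\dot\xi,\dot\ell)=0$. Define
$$\mathcal D_e(Q)=\int_Q\sum_{\text{chords}}\big(\nabla L(Da)-\nabla L(-Db)\big)\cdot(Da+Db)\,dx'dt .$$
The integrand is nonnegative and does not depend on the choice of origin.

**Proposition 2.** *Let $\gamma>0$ be a regular value of $u$, and let $Q\subset\{t>\gamma\}$ be a regular cylinder. Then*
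$$\mathcal D_e(Q)\le4\,\big(\operatorname{osc}_{\Sigma_\gamma}H\big)\,I_e(U_\gamma).$$

*Proof.* Let $v=(u-\gamma)_+$, so that $v^\tau=(u^\tau-\gamma)_+$. We estimate $\mathcal G(v)-\mathcal G(v^\tau)$ from both sides as $\tau\to0$.

*Upper bound.* Since $|u^\tau-u|\le C\tau$, for small $\tau$ we have $U_\gamma^\tau\Subset\Omega$ and $U_\gamma^\tau\triangle U_\gamma\subset\{|u-\gamma|\le C\tau\}$. By convexity, $G(|\xi|)\ge A(\nabla u)\cdot\xi-H$, with equality at $\xi=\nabla u$. Integrate this inequality over $U^\tau_\gamma$ with $\xi=\nabla v^\tau$, and the equality over $U_\gamma$. The equation gives
$$\mathcal G(v)-\mathcal G(v^\tau)\le\int_{U_\gamma^\tau}H-\int_{U_\gamma}H-\int f(u)(v^\tau-v).$$
Where $v^\tau\ne v$, both $\gamma+v$ and $\gamma+v^\tau$ are within $C\tau$ of $u$. Hence, uniformly,
$$f(u)(v^\tau-v)=F(\gamma+v^\tau)-F(\gamma+v)+o(\tau).$$
By equimeasurability, the last integral is $o(\tau)$. Since $|U^\tau_\gamma|=|U_\gamma|$, we may subtract a constant from $H$. The first two integrals therefore contribute at most $(\operatorname{osc}_{\Sigma_\gamma}H+o(1))\,|U_\gamma^\tau\triangle U_\gamma|$.

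On a line transversal to $\Sigma_\gamma$, the length of $U_\gamma^\tau\triangle U_\gamma$ divided by $\tau$ tends to $\sum|a+b|$. This quotient never exceeds four times the number of chords, because endpoints move with speed at most $2$. By (3.1) and dominated convergence,
$$\limsup_{\tau\to0}\frac{\mathcal G(v)-\mathcal G(v^\tau)}\tau\le2\big(\operatorname{osc}_{\Sigma_\gamma}H\big)I_e(U_\gamma).\tag{3.3}$$

*Localization.* Let $\varphi(x')>0$ be bounded and Lipschitz. Let $\zeta$ be a radially nonincreasing Lipschitz cutoff equal to $1$ on $B_2$. Inspecting superlevel sets on each line shows that
$$(\min\{v,\varphi\})^\tau=\min\{v^\tau,\varphi\},\qquad(\max\{v,\varphi\zeta\})^\tau=\max\{v^\tau,\varphi\zeta\}.$$
For the second identity, note that at levels below $\varphi(x')$ the superlevel set is a centred interval, which does not move.

By equimeasurability on lines, the integrals of $G(|\nabla\varphi|)$ over $\{v^\tau>\varphi\}$ and over $\{v^\tau=\varphi\}$ do not depend on $\tau$. Apply (T2) to the two functions above. It follows that the energy of $v^\tau$ on $\{v^\tau<\varphi\}$, and its energy on $\{v^\tau>\varphi\}$, are each at most their value at $\tau=0$. Its energy on $\{v^\tau=\varphi\}$ is constant line by line, since $\nabla v^\tau=\nabla\varphi$ a.e. there.

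Choose two such functions $\varphi_1\le\varphi_2$ so that
$$O=\{(x',t):\varphi_1(x')<t-\gamma<\varphi_2(x')\}$$
contains $Q$ and lies in a slightly larger regular cylinder. Then $\mathcal G(v)-\mathcal G(v^\tau)$ is at least the decrease of the energy on $\{\varphi_1<v^\tau<\varphi_2\}$.

*Lower bound.* For small $\tau$, no chords merge over $O$. Their endpoints become $a-\vartheta(a+b)$ and $b-\vartheta(a+b)$, where $\vartheta=(1-\exp(-\tau))/2$. By (3.2) and a change of variables, the energy on $\{\varphi_1<v^\tau<\varphi_2\}$ is
$$\int_O\sum_{\text{chords}}\Big[L\big(Da-\vartheta D(a+b)\big)+L\big(-Db+\vartheta D(a+b)\big)\Big].$$
Its derivative at $\tau=0$ is at most $-\frac12\mathcal D_e(Q)$. Combining this with (3.3) proves the proposition. ∎

## 4. Compactness without geometric assumptions

**Proposition 3.** *Let $(\Omega_n,u_n,f_n)$ be normalized solutions with the same $N,g,M$, with $\Omega_n\subset B_1$, and with defects $\varepsilon\to0$. Put $t_*=h(1)/M$. Along a subsequence, $u_n\to u_\infty$ uniformly and in $C^1_{\rm loc}(U)$, where $U=\{u_\infty>0\}$. Moreover:*

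(a) *$U$ is a nonempty finite union of disjoint open balls of radii at least $N/M$.*

(b) *In each ball, $\{u_\infty<t_*\}$ is a concentric annulus adjacent to the boundary. There $u_\infty$ is radial with negative radial derivative, and $|\nabla u_\infty|\to1$ at the boundary of the ball.*

(c) *For large $n$, $\Omega_n$ contains any given compact subset of $U$ and lies in any given neighbourhood of $\overline U$.*

*Proof.* Write $u$ for $u_\infty$ in this proof. Lemma 1 and (T1) give the stated convergence. We may also assume that $F_n\to F$ locally uniformly, where $|F(t)|\le Mt$, and that $\mathbf 1_{\Omega_n}\to\mathbf 1_E$ in $L^1$, where $E\supset U$.

By Lemma 1(b), $\int_{\{u_n<\gamma\}}|\nabla u_n|g(|\nabla u_n|)\le C\gamma$. So $\nabla u_n\to\nabla u$ boundedly and in measure on $\mathbb R^N$. Define $T$ and $\Pi$ for the limit with $\mathbf 1_E$ in place of $\mathbf 1_\Omega$, as in Weiss's variational solutions of free boundary problems. Lemma 1(d) gives
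$$\operatorname{div}T=0\quad\text{in }\mathbb R^N.\tag{4.1}$$
Steps 1 and 2 recover Brock's local symmetry for $u$.

*Step 1: reflection along chords.* A regular cylinder $Q$ for $u$ is regular for $u_n$ when $n$ is large, and the endpoints converge in $C^1$. Apply Proposition 2 to $u_n$ and let $\gamma\to0$. By (2.1), (3.1) and Lemma 1(b), we get $\mathcal D_e(Q)\le C\varepsilon$. In the limit, therefore, $Da=-Db$ at every regular pair of $u$.

By the one-dimensional Sard theorem, any chord of $\{u>t\}$ with $t>0$ is an increasing limit of chords belonging to regular pairs on the same line. Hence, for every chord in every direction $e$, the gradients at the two endpoints are mirror images across $e^\perp$.

*Step 2: annuli.* Let $u(x)=t>0$ and $\nabla u(x)\ne0$, and put $\omega=\nabla u(x)/|\nabla u(x)|$. For each $e\in S$ with $e\cdot\omega>0$, a chord of $\{u>t\}$ starts at $x$ in the direction $e$. Call its length $\ell(e)$. At its other endpoint,
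$$\nabla u=|\nabla u(x)|\,\big(\omega-2(\omega\cdot e)e\big).$$
Both endpoints are transversal, so $\ell$ is $C^1$. Differentiating $u(x+\ell(e)e)=t$ gives $(\omega\cdot e)\,d\ell=\ell\,d(\omega\cdot e)$. Thus $\ell(e)$ is a constant multiple of $\omega\cdot e$. These chords therefore fill a ball $B$ with $x\in\partial B$. We have $u>t$ in $B$, while $u=t$ and $|\nabla u|$ is constant on $\partial B$.

The same applies at every point near $\partial B$, where the level sets are connected graphs over $\partial B$. Hence $|\nabla u|=k(u)$ near $\partial B$ for some continuous $k>0$. The $C^1$ function $\int_t^{u}1/k$ has gradient of length one, so it is the signed distance to $\partial B$. Thus $u$ is radial near $\partial B$.

It follows that each component of $\{x\in U:\nabla u\ne0\}$ is an open annulus $\mathcal R_j$, possibly a punctured ball, with some centre $z_j$. On $\mathcal R_j$, the function $u$ is radial and decreasing. The open ball $B^j$ bounded by the outer sphere of $\mathcal R_j$ lies in $U$.

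*Step 3: the sign of $\Pi$.* Let $\theta_j=(x-z_j)/|x-z_j|$, and define $\kappa_j$ by $\kappa_j(|x-z_j|)=|\nabla u|g(|\nabla u|)\mathbf 1_{\mathcal R_j}$. Almost everywhere,
$$T=-\Pi I+\sum_j\kappa_j\,(I-\theta_j\otimes\theta_j).$$
The distributional divergence of the $j$-th summand is $-(N-1)\kappa_j\theta_j/|x-z_j|$. This equals $\nabla\Pi_j$, where
$$\Pi_j(x)=(N-1)\int_{|x-z_j|}^\infty\kappa_j(r)\frac{dr}r\ge0,\qquad\int\Pi_j\,dx=\frac{N-1}N\int\kappa_j\,dx .$$
So $\sum\Pi_j$ converges in $L^1$. By (4.1) and compact support,
$$H+F(u)-h(1)\mathbf 1_E=\Pi=\sum_j\Pi_j\ge0\quad\text{a.e.}\tag{4.2}$$
On $\{u=0\}$ this forces $\mathbf 1_E=0$ a.e., so $E=U$ up to a null set. Lemma 1(c) and uniform convergence now give (c), and also $U\neq\emptyset$. Since $\Pi$ is continuous in $U$, (4.2) also shows that $u\ge t_*$ at every critical point in $U$.

*Step 4: conclusion.* Any component of $U$ contains a point where $u<t_*$, and this point lies in some $\mathcal R_j$. The outer sphere of $\mathcal R_j$ contains no critical point in $U$, so $u=0$ on it. Hence the component is $B^j$. On the inner boundary of $\mathcal R_j$ we have $\nabla u=0$, so $u\ge t_*$ there. By Step 2, $u\ge t_*$ on all of $B^j\setminus\mathcal R_j$.

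Every other ball $B^i$ either is disjoint from $B^j$ or lies in $B^j\setminus\mathcal R_j$. Thus $\Pi=\Pi_j$ on $\mathcal R_j$, and this tends to $0$ at $\partial B^j$. Hence $|\nabla u|\to1$ there, which proves (b).

Finally, $|\Delta_gu|\le M$ in $U$ gives $P(B^j)\le M|B^j|$. So the radius of each component is at least $N/M$, which proves (a). ∎

## 5. Estimates near one ball

Call a convergent sequence as in Proposition 3 a *one-ball sequence* if $U$ is a single ball. After a translation, $U=B_{1/2}(0)$. Fix such a sequence and drop the index $n$.

**Convention.** Statements about this sequence hold for all large $n$. Constants may depend on the sequence, but not on $n$.

For $0\le t<t_*$, let $\bar\rho(t)$ be the radius of $\{u_\infty>t\}$. Fix $s>0$ so small that $5s<t_*$ and
$$|\bar\rho-\tfrac12|\le\tfrac1{100},\qquad \tfrac23\le-\bar\rho'\le\tfrac32\qquad\text{on }[0,5s].$$
Three further smallness conditions on $s$, depending only on $N,g,M$, appear below. Proposition 3 and (T1) give two facts.

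* $|x|-\bar\rho(u(x))\to0$ uniformly on $\{x\in\overline\Omega:u\le5s\}$.
* For $t\in[s/2,5s]$, we have $U_t=\{r\theta:\theta\in S,\ 0\le r<\rho(\theta,t)\}$, where $\rho$ is bounded in $C^{1,\alpha_0}$ and $\rho\to\bar\rho$ in $C^1$.

### 5.1 The reflection defect

Let $R_{xy}$ be the linear reflection across $(x-y)^\perp$. For a small constant $\beta>0$, fixed in Lemma 5, set
$$E(t)^2=\iint_{\substack{x,y\in\Sigma_t\\|x-y|\ge\beta}}|\nabla u(y)-R_{xy}\nabla u(x)|^2,\qquad\mathcal E^2=\int_s^{4s}E(t)^2dt .$$
By the $C^1$ convergence, $\mathcal E\to0$.

**Lemma 4.** *Let $0<\gamma\le s/2$ be a regular value, and suppose $B_{r_1}(z)\subset U_\gamma\subset B_{r_2}(z)$ with $0<r_1\le r_2\le1$. Then*
$$\mathcal E^2\le C\,\big(\operatorname{osc}_{\Sigma_\gamma}H\big)\big(r_2-r_1+P(U_\gamma)-P(B_{r_1})\big),$$
*with $C$ independent of $\gamma,z,r_1,r_2$.*

*Proof.* Let $t\in[s,4s]$. A line through points $x,y\in\Sigma_t$ with $|x-y|\ge\beta$ has $|x'|\le\bar\rho(t)-\beta^2/10$. For each $e$, these pairs $(x',t)$ are covered by a fixed finite number of closed cylinders
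$$Q_i\subset\{s/2<t<5s,\ |x'|<\bar\rho(t)\},$$
which we take to be the same for all $e$ up to rotation. For large $n$, uniformly in $e$, the $Q_i$ are regular and carry exactly one chord. On them, $Da$ and $-Db$ lie in a fixed compact convex subset of the domain of $L$. By (3.2), the integrand of $\mathcal D_e(Q_i)$ is at least
$$c|Da+Db|^2\ge c'|\nabla u(y)-R_{xy}\nabla u(x)|^2,$$
where $x,y$ are the endpoints of the chord. The change of variables from lines to endpoints is
$$dx'\,de=|\nu(x)\cdot e|\,|\nu(y)\cdot e|\,|x-y|^{1-N}\,d\mathcal H^{N-1}(x)\,d\mathcal H^{N-1}(y).$$
This density is bounded below for $|x-y|\ge\beta$. Hence $\mathcal E^2\le C\int_S\sum_i\mathcal D_e(Q_i)\,de$.

Now apply Proposition 2 with origin $z$. Each line meeting $B_{r_1}(z)$ has exactly one chord of $U_\gamma$ that meets this ball. For that chord,
$$|a+b|\le\sqrt{r_2^2-|x'|^2}-\sqrt{r_1^2-|x'|^2}.$$
All other chords have $|a+b|\le2$, and (3.1) counts them. Therefore
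$$I_e(U_\gamma)\le|B_{r_2}\setminus B_{r_1}|+\frac12\Big(\int_{\Sigma_\gamma}|\nu\cdot e|-\int_{\partial B_{r_1}}|\nu\cdot e|\Big).$$
Integrating over $e\in S$ proves the lemma. ∎

**Lemma 5.** *If $\beta$ is small enough, there are points $z\to0$ and numbers $r_t$ such that*
$$\int_s^{4s}\!\!\int_{\Sigma_t}(|x-z|-r_t)^2\le C\mathcal E^2 .$$

*Proof.* Fix $t\in[s,4s]$. Norms below are in $L^2(\Sigma_t)$, and constants do not depend on $\beta$. Let $z_t$ be the barycentre of the surface $\Sigma_t$, so that $z_t\to0$. Write $\Sigma_t$ as a radial graph about $z_t$, and let $r_t$ be its mean radius.

The quantity $Y=\|\nu\wedge(x-z_t)\|$ is comparable to the $L^2$ norm of the gradient of this graph. Put $\zeta=\nu-(x-z_t)/r_t$. Poincaré's inequality on $S$ gives
$$\big\||x-z_t|-r_t\big\|+\|\zeta\|\le CY.\tag{5.1}$$
The divergence theorem gives $\int_{\Sigma_t}\nu=0$ and $\int_{\Sigma_t}\nu(y)\wedge y=0$. Hence
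$$P(U_t)\;\nu(x)\wedge(x-z_t)=\int_{\Sigma_t}(\nu(x)-\nu(y))\wedge(x-y)\,d\mathcal H^{N-1}(y).$$
Since $R_{xy}\nu(x)-\nu(x)$ is parallel to $x-y$, the integrand is bounded by $C|\nabla u(y)-R_{xy}\nabla u(x)|$. We use this bound when $|x-y|\ge\beta$. The integrand also equals $(\zeta(x)-\zeta(y))\wedge(x-y)$, which we use when $|x-y|<\beta$. Together with (5.1), this gives $Y\le CE(t)+C\beta Y$.

Next let $k=|\nabla u|$, with mean $\bar k$ on $\Sigma_t$. We have $|k(x)-k(y)|\le|\nabla u(y)-R_{xy}\nabla u(x)|$, so the same splitting gives
$$2P(U_t)\|k-\bar k\|^2=\iint(k(x)-k(y))^2\le E(t)^2+C\beta^{N-1}\|k-\bar k\|^2 .$$
Fix $\beta$ small enough to absorb the last term in both estimates. Then
$$\big\||x-z_t|-r_t\big\|+\|k-\bar k\|\le CE(t).\tag{5.2}$$

It remains to compare the centres. Let $m(t)$ be the barycentre of the solid $U_t$. By (5.2), $|m(t)-z_t|\le CE(t)$. By the coarea formula,
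$$-|U_t|\,m'(t)=\int_{\Sigma_t}\frac{x-m(t)}k=\int_{\Sigma_t}(x-z_t)\Big(\frac1k-\frac1{\bar k}\Big)+(z_t-m(t))\int_{\Sigma_t}\frac1k .$$
So $|m'(t)|\le CE(t)$. With $z=m(s)$ we obtain $|z_t-z|\le C(E(t)+\mathcal E)$, and (5.2) finishes the proof. ∎

From now on the origin is at $z$, and $\rho$ is the radial function about this origin. Since $z\to0$, the two facts listed before §5.1 remain true.

### 5.2 Using the level as a variable

We use a radial form of the hodograph transform of Kinderlehrer and Nirenberg. Write $\nabla\rho$ for the gradient on $S$, $D=(\nabla,\partial_t)$, and $W=(1+|\nabla\rho|^2/\rho^2)^{1/2}$. At $x=\rho(\theta,t)\theta$,
$$\nabla u=\frac{\theta-\nabla\rho/\rho}{\rho_t},\qquad k:=|\nabla u|=\frac W{|\rho_t|},\qquad dx=\rho^{N-1}|\rho_t|\,d\theta\,dt.$$
Test $\operatorname{div}T=0$ with $X=\psi(x/|x|,u(x))\,x/|x|^N$, where $\psi$ has compact support. The field $x/|x|^N$ has the trace-free derivative $|x|^{-N}(I-N\theta\otimes\theta)$. Using (2.2), we find
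$$\iint\Big[\Pi\,\psi_t+\frac{g(k)}{W\rho^2}\nabla\rho\cdot\nabla\psi+\frac{g(k)(N-W^2)}{W\rho}\,\psi\Big]d\theta\,dt=0 .$$
Equivalently,
$$\operatorname{div}\mathcal A(\rho,D\rho)=\mathcal B(\rho,D\rho)-f(t),\qquad\mathcal A=\Big(\frac{g(k)\nabla\rho}{W\rho^2},\,h(k)\Big),\quad\mathcal B=\frac{g(k)(N-W^2)}{W\rho}.\tag{5.3}$$
At $\nabla\rho=0$, the derivative of $\mathcal A$ with respect to $D\rho$ is diagonal, with positive entries $g(k)/\rho^2$ and $k^2h'(k)$.

Let $\rho,\tilde\rho$ be two solutions of (5.3) with values in $[\frac14,1]$, with $t$-derivatives in $[-2,-\frac12]$, with small spherical gradients, and with a fixed Hölder bound on their first derivatives. When we subtract their equations, **$f$ cancels**. So $w=\rho-\tilde\rho$ solves a linear equation
$$\operatorname{div}(\mathsf ADw+\mathsf bw)=\mathsf c\cdot Dw+\mathsf dw,\qquad \mathsf ADw+\mathsf bw=\mathcal A(\rho,D\rho)-\mathcal A(\tilde\rho,D\tilde\rho).\tag{5.4}$$
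The ellipticity constant and the sup norms of the coefficients depend only on $N$ and $g$. The coefficients are also bounded in some Hölder space $C^{\alpha'}$. By [GT, Theorems 8.17 and 8.32], every weak solution $w$ of this linear equation on $S\times J$ satisfies
$$\sup_{S\times\{t\}}(|w|+|Dw|)\le C_{t,J,m}\|w\|_{L^m(S\times J)}\qquad(t\in\operatorname{int}J,\ m>1).\tag{5.5}$$

Take $\tilde\rho(\theta,t)=\rho(O\theta,t)$ with $O\in SO(N)$, and $J=[s,4s]$. Lemma 5 gives $\|w\|_{L^2}\le C\mathcal E$. Apply (5.5) at $t=3s$ and average over $O$. With $r_*$ the mean of $\rho(\cdot,3s)$, we obtain
$$\|\rho(\cdot,3s)-r_*\|_{C^1(S)}\le C\mathcal E.\tag{5.6}$$

### 5.3 Radial solutions

For $R\in[\frac13,\frac23]$ and $|\sigma|\le\frac1{10}$, define $r(t;R,\sigma)$ and $k(t;R,\sigma)$ by
$$r'=-\frac1k,\qquad (h(k))'=\frac{(N-1)g(k)}r-f(t)-\sigma,\qquad r(0)=R,\quad k(0)=1-\sigma.$$
In the unknowns $(r,h(k))$ this system is $C^1$, with local bounds depending only on $N,g,M$. So if $s$ is small, the solution exists on $[0,4s]$ and satisfies
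$$\tfrac12\le k\le2,\qquad|r-R|\le\tfrac1{100},\qquad\tfrac12\le\partial_Rr\le2,\qquad|\partial_\sigma r|\le1.\tag{5.7}$$
Inverting $t\mapsto r$ gives a radially decreasing $C^2$ function $v_{R,\sigma}$. It solves $-\Delta_gv=f(v)+\sigma$, and it vanishes on $\partial B_R$ with slope $1-\sigma$.

Choose $R_*$ with $r(3s;R_*,0)=r_*$. Write $r(t)=r(t;R_*,0)$ and $k(t)=k(t;R_*,0)$. Then $r(t)$ solves (5.3) and is bounded in $C^{1,1}$.

## 6. Proofs of Theorem A and Corollary B

We continue with a one-ball sequence and put $\eta=\varepsilon+\mathcal E$. The next two lemmas carry the interior estimate (5.6) to $\partial\Omega$, where no uniform regularity is available.

**Lemma 6.** *On $\Gamma=\{x\in\overline\Omega:u\le3s\}$ we have $\big||x|-r(u(x))\big|\le C\eta$. Consequently,*
$$B_{r(t)-C\eta}\subset U_t\subset B_{r(t)+C\eta}\qquad(0\le t\le3s).\tag{6.1}$$

*Proof.* On $\Gamma$ we have $||x|-\frac12|\le\frac1{50}$. By (5.7), the equation
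$$r(u(x);R_\sigma(x),\sigma)=|x|$$
defines a continuous function $R_\sigma$ on $\Gamma$, and $|R_\sigma-R_0|\le2|\sigma|$. Let $\varepsilon<\sigma\le\frac1{10}$. We claim that the maximum of $R_\sigma$ and the minimum of $R_{-\sigma}$ are attained on $\Sigma_{3s}$.

Suppose $R_\sigma$ attains its maximum $R$ at a point $x_0$ with $u(x_0)<3s$. Then $u\le v:=v_{R,\sigma}$ near $x_0$ in $\overline\Omega$, with equality at $x_0$.

If $x_0\in\partial\Omega$, differentiating along the inner normal gives $|\nabla u(x_0)|\le1-\sigma$. This contradicts $\sigma>\varepsilon$.

If $x_0\in\Omega$, continuity of $f$ gives $-\Delta_gv\ge f(u)+\sigma/2$ in a small ball $B_\ell(x_0)$. For small $\tau>0$, the function $\tilde v=v+\tau(|x-x_0|^2-\ell^2)$ satisfies $-\Delta_g\tilde v\ge-\Delta_gu$ in this ball, and $\tilde v\ge u$ on its boundary. But $\tilde v(x_0)<u(x_0)$, which contradicts the weak comparison principle.

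Now suppose $R_{-\sigma}$ attains its minimum $R$ at a point $x_0$ with $u(x_0)<3s$. The case $x_0\in\Omega$ is excluded in the same way. Suppose $x_0\in\partial\Omega$. Since $|x|\ge R$ on $\partial\Omega$ and $0\in\Omega$, we have $B_R\subset\Omega$. Also $u\ge v_{R,-\sigma}$ in $B_R$ near $x_0$. Hence $|\nabla u(x_0)|\ge1+\sigma$, again a contradiction. This proves the claim.

Letting $\sigma\downarrow\varepsilon$ and using (5.6), we get
$$\max_\Gamma|R_0-R_*|\le\max_{\Sigma_{3s}}|R_0-R_*|+4\varepsilon\le C\eta .$$
The first assertion follows from (5.7). It implies (6.1), because $U_t$ is bounded and contains $0$. ∎

**Lemma 7.** *Under (C), $\ \limsup_{\gamma\to0}P(U_\gamma)\le P(B_{R_*})+C\eta$.*

*Proof.* Put
$$\mu(t)=|U_t|,\qquad\hat\mu(t)=|B_{r(t)}|,\qquad\hat\Phi(t)=g(k(t))P(B_{r(t)}),\qquad Z=\sup_{[0,2s]}|\Phi-\hat\Phi|.$$
Consider the signed measure $\mathfrak m=-d\mu+d\hat\mu$ on $(0,2s]$. The radial system gives $\hat\Phi'=f\hat\mu'$. Hence
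$$(\Phi-\hat\Phi)(t)=(\Phi-\hat\Phi)(2s)+\int_{(t,2s]}f\,d\mathfrak m.$$
By Lemma 6 and (5.5) with $J=[s,3s]$, the function $\rho-r$ and its first derivatives are $O(\eta)$ at $t=2s$. Lemma 1(b) then gives $|(\Phi-\hat\Phi)(2s)|\le C\eta$. Therefore
$$Z\le C\eta+M\|\mathfrak m\|,\tag{6.2}$$
where $\|\mathfrak m\|$ is the total variation.

By (6.1), $|\mathfrak m((0,2s])|\le C\eta$. It therefore suffices to bound the negative part of $\mathfrak m$. By (C), for all $y\ge0$,
$$yg(y)+k^2g'(k)\ge\big(g(k)+kg'(k)\big)y,$$
with equality at $y=k$. Take $k=k(t)$ and $y=|\nabla u|$, integrate over $\{t<u\le t+\tau\}$, divide by $\tau$, and let $\tau\to0$. Lemma 1(b) and the coarea formula give, for a.e. $t$,
$$\Phi(t)-k^2g'(k)\,\mu'(t)\ge\big(g(k)+kg'(k)\big)P(U_t).$$
The radial quantities $\hat\Phi$, $\hat\mu$, $P(B_{r(t)})$ satisfy this relation with equality. Also $P(U_t)\ge P(B_{r(t)})-C\eta$, by (6.1) and the isoperimetric inequality. Subtracting,
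$$-\mu'+\hat\mu'\ge-C\eta-C_1Z,\qquad C_1=\max_{1/2\le k\le2}\frac1{k^2g'(k)}.$$
The singular part of $\mathfrak m$ is nonnegative. Thus
$$\|\mathfrak m\|=\mathfrak m((0,2s])+2\|\mathfrak m^-\|\le C\eta+4sC_1Z.$$
We require $8sC_1M\le1$. Then (6.2) gives $Z\le C\eta$. In particular $\Phi(0)\le P(B_{R_*})+C\eta$, and Lemma 1(b) finishes the proof. ∎

**Proposition 8.** *Under (C), every one-ball sequence satisfies $\delta(\Omega)\le C\varepsilon$ for large $n$.*

*Proof.* Apply Lemma 4 with the balls from (6.1), and let $\gamma\to0$. By (2.1) and Lemma 7,
$$\mathcal E^2\le C\varepsilon(\varepsilon+\mathcal E).$$
So $\mathcal E\le C\varepsilon$, and (6.1) at $t=0$ gives the result. ∎

**Proof of Theorem A.** We first show that there are $C,\delta_0>0$, depending only on $N,g,M$, such that $\delta(\Omega)\le\delta_0$ implies $\delta(\Omega)\le C\varepsilon$. Otherwise there is a sequence of solutions whose $n$-th term satisfies $n\varepsilon<\delta(\Omega_n)\le1/n$. Since $\delta(\Omega_n)\to0$, its limit in Proposition 3 is a single ball. This contradicts Proposition 8.

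Now suppose the theorem fails for this $C$ and some $d>0$. Then there is a sequence with $\varepsilon\to0$ that violates both alternatives. It has $\delta(\Omega_n)>\delta_0$, so its limit consists of at least two balls. By Proposition 3(a) and (c), alternative 2 holds for large $n$ along a subsequence. This is a contradiction. ∎

**Proof of Corollary B.** If the estimate fails, there is a sequence whose $n$-th term satisfies $n\varepsilon<\delta(\Omega_n)\le1$. By Propositions 3 and 8, it suffices to show that the limit $U$ is one ball.

Suppose the $\Omega_n$ are connected and satisfy (1.1). Then $\overline U$ is connected. If $U$ has several balls, two of them are tangent at some point $x_0$. By Proposition 3(c), there are points of $\partial\Omega_n$ converging to $x_0$. Passing to the limit in (1.1) gives $|B_r(x_0)\setminus U|\ge\kappa r^N$. This is impossible, since the left side is $O(r^{N+1})$.

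Convex sets satisfy (1.1) with $\kappa=|B_1|/2$. Finally, if $M<4N$, two disjoint balls of radius at least $N/M$ do not fit in a set of diameter $1$. ∎

## 7. Proof of Theorem C

Condition (C) was first used in Lemma 7, so Sections 2–5 apply without it.

Suppose one of the two estimates fails, and take a sequence along which it fails with constant $n$. The left sides are bounded and $\varepsilon_1\le C\varepsilon_q$, so $\varepsilon_1\to0$. The uniform Hölder bounds then give $\varepsilon\to0$. Condition (1.1) holds uniformly, so the proof of Corollary B shows that a subsequence is a one-ball sequence. It suffices to prove both estimates along it.

By the uniform $C^{1,\alpha}$ bound, the gradients converge uniformly up to the boundary. In particular, the radial derivative of $u$ is negative on $\{x\in\overline\Omega:u\le4s\}$. So $\rho$ is defined on $S\times[0,4s]$, is bounded in $C^{1,\alpha}$ there, and tends to $\bar\rho$ in $C^1$.

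**The linear problem.** The function $w=\rho-r$ solves (5.4) on $\mathcal C=S\times(0,3s)$. By (5.3), the $t$-component of its flux $\mathsf ADw+\mathsf bw$ is exactly $H-h(k(t))$. Define
$$V=\{\psi\in H^1(\mathcal C):\psi(\cdot,3s)=0\},\qquad\mathfrak b(v,\psi)=\int_{\mathcal C}(\mathsf ADv+\mathsf bv)\cdot D\psi+(\mathsf c\cdot Dv+\mathsf dv)\psi .$$
Then
$$\mathfrak b(w,\psi)=\ell_0(\psi):=-\int_{S\times\{0\}}(H-h(1))\,\psi\qquad(\psi\in V).$$
On $V$ we have $\|\psi\|_{L^2}\le3s\|\psi_t\|_{L^2}$. So $\mathfrak b$ is coercive on $V$ once $s$ is small in terms of $N$ and $g$.

Fix $1<m<N/(N-1)$. We use the De Giorgi–Stampacchia bound [St] in the following form. If $\ell\in(W^{1,m}(\mathcal C))^*$, and $v\in V$ solves either $\mathfrak b(v,\cdot)=\ell$ or $\mathfrak b(\cdot,v)=\ell$ on $V$, then
$$\|v\|_{L^\infty}\le C\|\ell\|_{(W^{1,m})^*}.\tag{7.1}$$
Split $w=w_1+w_2$, where $w_1\in V$ solves $\mathfrak b(w_1,\cdot)=\ell_0$.

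**Estimates for $w_1$.** Given $\ell\in(W^{1,m})^*$, let $v\in V$ solve $\mathfrak b(\cdot,v)=\ell$. By (7.1),
$$|\ell(w_1)|=|\ell_0(v)|\le C\varepsilon_1\|\ell\|.$$
By duality, and then by (5.5),
$$\|w_1\|_{W^{1,m}(\mathcal C)}\le C\varepsilon_1,\qquad\sup_{S\times\{\gamma\}}(|w_1|+|Dw_1|)\le C_\gamma\varepsilon_1\quad(0<\gamma\le s/2).\tag{7.2}$$
If $q>N-1$, we can choose $m$ so close to $N/(N-1)$ that traces of $W^{1,m}$ functions lie in $L^{q'}(S)$. Then (7.1) also gives
$$\|w_1\|_{L^\infty}\le C_q\varepsilon_q.\tag{7.3}$$

**Estimates for $w_2$.** Let $w_0(\theta,t)=w(\theta,3s)$. By (5.6), $\|w_0\|_{C^1}\le C\mathcal E$. The function $w_2-w_0\in V$ solves $\mathfrak b(w_2-w_0,\cdot)=-\mathfrak b(w_0,\cdot)$. So (7.1) gives $\|w_2\|_{L^\infty}\le C\mathcal E$.

Moreover, $w_2$ solves the homogeneous equation with zero conormal flux at $t=0$. The Schauder estimate for the conormal problem with Hölder coefficients [L3, Chapter 5] gives
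$$\|w_2\|_{C^{1,\alpha'}(S\times[0,s])}\le C\|w_2\|_{L^\infty}\le C\mathcal E .$$
In particular, the $t$-component of the flux of $w_2$ is at most $C\gamma^{\alpha'}\mathcal E$ in absolute value at $t=\gamma$.

**Closing the estimate.** Adding the bounds for $w_1$ and $w_2$,
$$\operatorname{osc}_{\Sigma_\gamma}H\le C_\gamma\varepsilon_1+C\gamma^{\alpha'}\mathcal E,\qquad\|\rho(\cdot,\gamma)-r(\gamma)\|_{C^1(S)}\le C_\gamma\varepsilon_1+C\mathcal E,$$
where $C$ does not depend on $\gamma$. Apply Lemma 4 with $r_1=\min\rho(\cdot,\gamma)$ and $r_2=\max\rho(\cdot,\gamma)$. The $C^1$ bound controls both $r_2-r_1$ and the excess perimeter. Hence
$$\mathcal E^2\le C\big(C_\gamma\varepsilon_1+\gamma^{\alpha'}\mathcal E\big)\big(C_\gamma\varepsilon_1+\mathcal E\big).$$
Fix $\gamma$ with $C\gamma^{\alpha'}\le\frac12$. Young's inequality gives $\mathcal E\le C\varepsilon_1$, and therefore $\|w_2\|_{L^\infty}\le C\varepsilon_1$. By (7.2), the trace inequality and (7.3),
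$$\|\rho(\cdot,0)-R_*\|_{L^1(S)}\le C\varepsilon_1,\qquad\|\rho(\cdot,0)-R_*\|_{L^\infty(S)}\le C_q\varepsilon_q.$$
Since $\partial\Omega$ is the radial graph of $\rho(\cdot,0)$, we conclude that $|\Omega\triangle B_{R_*}|\le C\varepsilon_1$ and $\delta(\Omega)\le C_q\varepsilon_q$. This contradicts the choice of the sequence. ∎

## References

* [ABR] A. Aftalion, J. Busca, W. Reichel, *Adv. Differential Equations* 4 (1999).
* [BNST] B. Brandolini, C. Nitsch, P. Salani, C. Trombetti, *J. Differential Equations* 245 (2008).
* [Br] F. Brock, *Math. Nachr.* 172 (1995); *Proc. Indian Acad. Sci. Math. Sci.* 110 (2000).
* [CMV] G. Ciraolo, R. Magnanini, V. Vespri, *Ann. Mat. Pura Appl.* 195 (2016).
* [F] W. M. Feldman, *SIAM J. Math. Anal.* 50 (2018).
* [GO] A. Gilsbach, M. Onodera, *Calc. Var. PDE* 60 (2021).
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer.
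* [L1] G. Lieberman, *Nonlinear Anal.* 12 (1988).
* [L2] G. Lieberman, *Comm. Partial Differential Equations* 16 (1991).
* [L3] G. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.
* [MP] R. Magnanini, G. Poggesi, *Calc. Var. PDE* 59 (2020); *Math. Eng.* 5 (2023).
* [St] G. Stampacchia, *Ann. Mat. Pura Appl.* 51 (1960); *Ann. Inst. Fourier* 15 (1965).
* [T] G. Talenti, *Ann. Mat. Pura Appl.* 120 (1979).
* [ZZ] Y. Zhang, W. Zou, *Stability of Serrin-type overdetermined problems for the $p$-Laplacian and related operators*, arXiv, October 2026.
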